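# Classification and Enumeration of Weyl Anomalies

Claude

*Autonomous unpublished manuscript*

Keywords: Weyl Anomalies, Conformal Invariants, Cartan Connections, Casimir Operators

MSC [2020]: 53C18, 58J52, 17B56, 81T50

**Abstract.** We determine the parity-even Weyl anomalies of a Riemannian metric, possibly coupled to a semisimple gauge field and to scalar fields of positive weight, in every even dimension $n\geq4$. One of our tools is the action of the Casimir operators of the conformal Cartan connection on polynomials in the curvature. Up to a counterterm, every anomaly is a multiple of the Pfaffian plus a pointwise conformal invariant. An anomaly is trivial exactly when it is a divergence, apart from an explicit family carried by scalar fields of resonant weight. We deduce a closed formula for the number of anomalies.

## 1. Introduction

Both a local density and its integral go by the name of Weyl anomaly. This paper is about the density, and we begin by defining it. Let $I$ be a polynomial invariant of Riemannian metrics in even dimension $n$, such that $I\,dv$ is unchanged by constant rescalings. It defines a one-form
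$$\sigma\mapsto\int_M\sigma I\,dv$$
on each conformal class $\{e^{2\sigma}g\}$. One calls $I$ *consistent* if this one-form is closed, which is the Wess–Zumino condition. One calls $I$ *trivial* if the one-form is the differential of a counterterm $\int_M U\,dv$, with $U$ another such invariant. The space of *Weyl anomalies* is the quotient of the consistent invariants by the trivial ones. The central charges of a conformal field theory are the coordinates of its anomaly in this space.

The Pfaffian $\mathrm{Pf}$ of the curvature is consistent, and so is every pointwise conformal invariant. S. Deser and A. Schwimmer conjectured that these span all anomalies ([15]). T. Branson met the same question in his study of functional determinants ([10]). S. Alexakis proved the integrated statement: an invariant with conformally invariant integral is a multiple of $\mathrm{Pf}$ plus a pointwise invariant plus a divergence ([1]). His theorem does not say whether the divergence comes from a counterterm. N. Boulanger derived the spanning statement for anomalies from the descent equations ([5], see also [7]).

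A spanning set is not yet a classification. In dimensions $4$ and $6$ there are $2$ and $4$ anomalies, and no non-zero pointwise invariant is trivial ([3]). In dimension $8$ there are $12$ pointwise invariants ([6]), but F.-Y. Chen and H. Lü found that two combinations of them are divergences, and they count $11$ anomalies ([14]). To our knowledge, neither a criterion for triviality nor the number of anomalies has been established in general dimension. With gauge fields and scalar sources, we know even the spanning statement only from computations in low dimensions.

In this paper we settle these questions for all even $n\geq4$. For the metric alone, or with a semisimple gauge field, a consistent invariant is trivial if and only if it is a divergence. An anomaly is therefore determined by its integral. With scalar fields this fails at the weights $1,\dots,\frac n2-1$, and we compute the defect exactly. In all these cases the Pfaffian and the pointwise invariants span, and the number of anomalies is given by an explicit integral over a compact group (Theorems 5.5 and 5.6). The results of [1] and [5] are not used, and are recovered along the way.

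One of our tools, used in Proposition 5.1, comes from S. Hansoul's construction of projectively equivariant quantizations ([20]). She attaches a Casimir operator to a Cartan connection. This operator is triangular with scalar diagonal, so that a symbol lifts uniquely to an eigenvector unless two diagonal entries coincide, a situation called *resonance*. A. Čap and V. Souček developed such operators for all parabolic geometries ([12]). We let them act on polynomials in the curvature instead of symbols.

The problem is first placed in a double complex
$$\begin{array}{ccccccc}
\vdots&&\vdots&&\vdots\\
\Omega_1^0&\xrightarrow{\ s\ }&\Omega_1^1&\xrightarrow{\ s\ }&\Omega_1^2&\to&\cdots\\
\downarrow{\scriptstyle\rm div}&&\downarrow{\scriptstyle\rm div}&&\downarrow{\scriptstyle\rm div}\\
\Omega_0^0&\xrightarrow{\ s\ }&\Omega_0^1&\xrightarrow{\ s\ }&\Omega_0^2&\to&\cdots
\end{array}$$
where $s$ is the conformal variation. Passing to the Cartan bundle turns the cohomology of $s$ into a Lie algebra cohomology. These steps are known ([4, 5, 8]), and the part of that cohomology which does not involve the curvature is computed in [5]. Our main step is to compute the rest in the relevant degrees (Proposition 5.4).

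The Casimir operators enter in three ways. They show that the derivatives of the Weyl tensor meet only one resonance in the relevant range, and we check that it is harmless. They then dispose of the finite dimensional problem to which the computation reduces. Finally, they lift the surviving classes to conformally invariant currents.

Two cases remain outside our study: gauge groups whose Lie algebra has a fixed vector, and scalar fields of weight zero. Each produces further resonances, and it would be interesting to know what they contribute.

## 2. Basic notions and conventions

We fix an even integer $n=2m\geq4$. We also fix a compact Lie group $G$ whose Lie algebra $\mathfrak g$ has no non-zero $G$-fixed vector. For instance, $G$ may be trivial, semisimple, or $O(2)$. Finally,
$$E=\bigoplus_{\Delta>0}E_\Delta$$
is a finite dimensional real representation of $G$, graded by positive real numbers. Repeated indices are summed, and $\Lambda^k$ stands for $\Lambda^k\mathbb R^n$.

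### 2.1 Backgrounds and natural tensors

**Definition 2.1.** A *background* on an $n$-manifold $M$ consists of a Riemannian metric $g$, a principal $G$-bundle with a connection of curvature $F$, and a section $\varphi=\sum\varphi_\Delta$ of the bundle associated to $E$. Its *rescaling* by $\sigma\in C^\infty(M)$ has metric $e^{2\sigma}g$, the same connection, and fields $e^{-\Delta\sigma}\varphi_\Delta$.

By a *frame* we mean an orthonormal frame at a point, together with a point of the principal bundle above it. The group $H=O(n)\times G$ acts on frames. Let $\mathcal A$ be the algebra of those functions of a background and a frame which are polynomials in the components of
$$\nabla^k\mathrm{Riem},\qquad\nabla^kF,\qquad\nabla^k\varphi_\Delta .$$
These components have *weights* $k+2$, $k+2$ and $k+\Delta$. A subscript $w$ on a graded space denotes its part of weight $w$. Each $\mathcal A_w$ is finite dimensional. A *natural tensor* is an $H$-invariant tensor with coefficients in $\mathcal A$; in particular it does not depend on an orientation.

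Let $\mathfrak m$ be the ideal of elements of positive weight. The symbol $\mathrm{gr}$ refers to the filtration by powers of $\mathfrak m$. This filtration is finite in each weight, so the cohomology of a filtered complex is bounded by that of its graded complex.

Normal coordinates and the radial gauge show that $\mathcal A$ is a polynomial algebra (see [2]), with $\mathrm{gr}\,\mathcal A=\mathrm{Sym}(\mathcal L)$ and
$$\mathcal L=\mathcal R\oplus(\mathcal F\otimes\mathfrak g^*)\oplus\bigoplus_\Delta(\Phi_\Delta\otimes E_\Delta^*).$$
Here $\mathcal R$, $\mathcal F$ and $\Phi_\Delta$ consist of linear forms in finitely many derivatives at $0\in\mathbb R^n$:

- for $\mathcal R$, those of a symmetric tensor $h$ of weight $0$, the forms being required to vanish on $h_{ab}=\partial_a\xi_b+\partial_b\xi_a$;
- for $\mathcal F$, those of a one-form of weight $1$, the forms being required to vanish on exact one-forms;
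- for $\Phi_\Delta$, those of a function $\varphi$ of weight $\Delta$.

They are modules over $R=\mathbb R[\partial_1,\dots,\partial_n]$, and $\nabla_a$ induces $\partial_a$. We write $\square=\partial_a\partial_a$.

### 2.2 Anomalies and global invariants

Given $f\in\mathcal A_w$, let $f_t$ be its value on the background rescaled by $t\sigma$, the frame vectors being multiplied by $e^{-t\sigma}$. We set
$$\delta_\sigma f=\frac d{dt}\Big|_{t=0}e^{wt\sigma}f_t .$$
This is a linear differential operator in $\sigma$ which kills constants. We call $f$ a *pointwise invariant* if it vanishes.

**Definition 2.2.** A natural scalar $I$ of weight $n$ is *consistent* if $\sigma\mapsto\delta_\sigma I$ is formally self-adjoint. The *gradient* of a natural scalar $U$ of weight $n$ is the natural scalar $U'$ such that
$$\int\delta_\sigma U\,dv=\int\sigma U'\,dv$$
for all compactly supported $\sigma$. A *divergence* is the divergence of a natural vector field of weight $n-1$. We put
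$$\mathrm{An}=\frac{\{\text{consistent scalars}\}}{\{\text{gradients}\}},\qquad
\mathrm{Gl}=\frac{\{U:U'=0\}}{\{\text{divergences}\}} .$$
These are the spaces of *anomalies* and of *global invariants*.

Gradients are consistent because second variations are symmetric. They are divergences because $\delta_1U=0$. If $I$ is consistent, then $I'=\delta_1I=0$. Hence $I\mapsto I$ induces a map
$$\iota:\mathrm{An}\to\mathrm{Gl}.$$

**Remark 2.3.** The Pfaffian is consistent, since $\delta_\sigma\mathrm{Pf}=\nabla_a(T_{ab}\nabla_b\sigma)$ with $T$ a multiple of a Lovelock tensor, which is symmetric. It is not a pointwise invariant plus a divergence. Indeed, on the round sphere with $F=0$ and $\varphi=0$, the pointwise invariants of weight $n$ vanish, while $\int\mathrm{Pf}\,dv\neq0$.

### 2.3 The question

We want to find generators of $\mathrm{An}$, the kernel of $\iota$, and the dimension of $\mathrm{An}$.

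## 3. Two descriptions of conformal variations

Divergences are best handled with a metric, and conformal variations with the Cartan bundle. We shall need both points of view.

### 3.1 The Riemannian description

Let $\mathcal J$ be the span of the symmetrized covariant derivatives $\sigma_{a_1\dots a_k}$, $k\geq1$, of a function $\sigma$. We give them weight $k$. Then $\mathcal A\otimes\Lambda^q\mathcal J$ consists of alternating $q$-linear differential operators which kill constants. The operator $\delta_\sigma$ acts on it by the same formula as before, and we define
$$(sb)(\sigma_0,\dots,\sigma_q)=\sum_i(-1)^i(\delta_{\sigma_i}b)(\sigma_0,\dots,\widehat{\sigma_i},\dots,\sigma_q).$$
This is an odd derivation which preserves the weight. Since rescalings commute, $s^2=0$. The first derivatives satisfy $s\sigma_a=0$.

**Definition 3.1.** We set
$$\Omega_k^q=\big(\Lambda^k\otimes(\mathcal A\otimes\Lambda^q\mathcal J)_{n-k}\big)^H .$$

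Contraction with the volume element turns an element of $\Omega_k^q$ into an $(n-k)$-form twisted by the orientation bundle. Then $\delta_\sigma$ is the ordinary variation of that form, and $\mathrm{div}:\Omega_k^q\to\Omega_{k-1}^q$ is its exterior derivative up to sign. Thus $\mathrm{div}^2=0$, and $\mathrm{div}$ commutes with $s$. We denote by $\mathrm{Tot}$ the total complex, in which $\Omega_k^q$ has degree $q-k$. It is finite dimensional.

### 3.2 Cartan's description

We write
$$\mathfrak c=\mathfrak{so}(n+1,1)=\mathfrak t\oplus\mathfrak c_0\oplus\mathfrak n .$$
The abelian subalgebras $\mathfrak t$ and $\mathfrak n$ are spanned by the translations $\partial_a$ and the special conformal generators $K_a$. The subalgebra $\mathfrak c_0$ is spanned by the rotations $L_{ab}$ and the weight $\Theta$. The elements $\partial_a$ and $K_a$ are vectors of weights $1$ and $-1$, and
$$[K_a,\partial_b]=\delta_{ab}\Theta+L_{ab},\qquad[L_{ab},\partial_c]=\delta_{ac}\partial_b-\delta_{bc}\partial_a.\tag{1}$$

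We recall some standard facts about the normal Cartan connection $\omega$ ([11, §§1.6 and 5.1]; for the tensorial form, see [4, 23]). A point of the Cartan bundle is a conformal frame, together with the $1$-jet of a metric in the class for which the frame is orthonormal. We take the fibre product of this bundle with the $G$-bundle, and lift vector fields by the gauge connection.

**Definition 3.2.** Let $\mathcal B\subset\mathcal A$ be the subalgebra of those $f$ for which $\delta_\sigma f$ involves only first derivatives of $\sigma$.

The elements of $\mathcal B$ are thus the elements of $\mathcal A$ which are functions on the Cartan bundle. The vector fields $\omega^{-1}(X)$, $X\in\mathfrak c$, act on $\mathcal B$ by derivations. For $X\in\mathfrak c_0$ this is the obvious action. The others are given by
$$sf=-\sigma_aK_af,\qquad\omega^{-1}(\partial_a)f=\nabla_af-P_{ab}K_bf,$$
where $P$ is the Schouten tensor. One has
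$$[\omega^{-1}(X),\omega^{-1}(Y)]=\omega^{-1}([X,Y])\qquad(X\in\mathfrak c_0\oplus\mathfrak n,\ Y\in\mathfrak c).\tag{2}$$
The commutator of two translations is a combination of vertical fields, whose coefficients are components of $F$ and of the Weyl and Cotton tensors.

All these derivations preserve $\mathfrak m\cap\mathcal B$. For $K_a$, note that an element of weight $1$ is a polynomial in the undifferentiated $\varphi$, which $K_a$ kills. It follows that $\mathrm{gr}\,\mathcal B$ is a representation of $\mathfrak c$.

Let $\mathcal W\subset\mathcal R$ consist of the forms which also vanish on pure traces $h_{ab}=\sigma\delta_{ab}$, and let
$$\mathcal V=\mathcal W\oplus(\mathcal F\otimes\mathfrak g^*)\oplus\bigoplus_\Delta(\Phi_\Delta\otimes E_\Delta^*).$$
The next lemma is the elimination of contractible pairs of [4, 8].

**Lemma 3.3.** *One has $\mathrm{gr}\,\mathcal B=\mathrm{Sym}(\mathcal V)$, and*
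$$H^q(\Omega_k^\bullet,s)=\big(\Lambda^k\otimes H^q(\mathfrak n,\mathcal B)_{n-k}\big)^H .$$

*Proof.* Let $P^{(k)}$, $k\geq2$, be the symmetrization of $\nabla^{k-2}P$. Since $n\geq4$, the Bianchi identities show that $\mathcal R$ is spanned by the linear parts of the $P^{(k)}$ and of the derivatives of the Weyl tensor (see [18, §2]). The latter lie in $\mathcal W$, whereas
$$sP^{(k)}_{a_1\dots a_k}\equiv-\sigma_{a_1\dots a_k}\pmod{\mathfrak m\mathcal J}.\tag{3}$$
Hence $\mathcal W$ is generated over $R$ by the Weyl tensor, and the $P^{(k)}$ give a basis of a complement of $\mathcal W$ in $\mathcal R$.

Applying the $\omega^{-1}(\partial_a)$ repeatedly to the Weyl tensor, to $F$ and to $\varphi$, we lift a basis of $\mathcal V$ to $\mathcal B$. Let $\mathcal B'\subset\mathcal B$ be the algebra generated by the lifts. Then $\mathcal A=\mathcal B'\otimes\mathbb R[P^{(k)}]$. A rescaling with vanishing $1$-jet makes any finite number of the $P^{(k)}$ vanish at a given point (*ibid.*). So an element of $\mathcal B$ is unchanged when the $P^{(k)}$ are set to zero, and $\mathcal B=\mathcal B'$.

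By (3), $\mathcal A\otimes\Lambda\mathcal J$ is the tensor product of $\mathcal B\otimes\Lambda(\sigma_a)$ with the free graded commutative algebra on the $P^{(k)}$ and $sP^{(k)}$. The first factor is the cochain complex of $\mathfrak n$ with values in $\mathcal B$. The second has cohomology $\mathbb R$. ∎

## 4. From the curvature to representations of $\mathfrak{so}(n+1,1)$

The modules in this section are graded by the weight, bounded below, and finite dimensional in each bounded range of weights. They carry a compatible action of $O(n)$. Tensor products are taken over $\mathbb R$, with the diagonal action.

### 4.1 Free resolutions

For an $R$-module $N$, let $H_k(N)=H_k(\mathfrak t,N)$ be the homology of the Koszul complex $\Lambda^\bullet\otimes N$. The factor $\Lambda^k$ has weight $k$. The tensor product of a free module with any module is free, and so has no homology in positive degrees.

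Transpose the Killing operator, the conformal Killing operator and the differential of functions, all acting on formal power series. This gives exact sequences
$$\begin{aligned}
&0\to\mathcal R\to R\otimes S^2\mathbb R^n\to R\otimes\mathbb R^n\to\mathfrak e^*\to0,\\
&0\to\mathcal W\to R\otimes S^2_0\mathbb R^n\to R\otimes\mathbb R^n\to\mathfrak c^*\to0,\\
&0\to\mathcal F\to R\otimes\mathbb R^n\to R\to\mathbb R\to0,\\
&0\to\mathcal J\to R\to\mathbb R\to0 .
\end{aligned}\tag{4}$$
Here $\mathfrak e$ is the space of Killing fields. Its dual consists of $\mathbb R^n$ in weight $-1$ and $\Lambda^2$ in weight $0$. The long exact homology sequences give the following.

**Lemma 4.1.** *For $k\geq1$ and every $R$-module $N$, there are $O(n)$-equivariant, weight preserving isomorphisms*
$$\begin{aligned}
H_k(\mathcal R\otimes N)&\cong H_{k+2}(\mathfrak e^*\otimes N),&H_k(\mathcal F\otimes N)&\cong H_{k+2}(N),\\
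H_k(\mathcal W\otimes N)&\cong H_{k+2}(\mathfrak c^*\otimes N),&H_k(\mathcal J\otimes N)&\cong H_{k+1}(N).
\end{aligned}$$

By (4), any non-empty tensor product of copies of $\mathcal W$ and $\mathcal F$ lies in a free module, and is therefore torsion free.

### 4.2 Casimir operators

A *type* $(\lambda,w)$ is the irreducible complex representation of $\mathfrak c_0$ with highest weight $\lambda$ under $\mathfrak{so}(n)$ and with weight $w$. We complexify tacitly when speaking of types. A vector is *singular* if the $K_a$ kill it.

The quadratic Casimir operator of $\mathfrak c$ is
$$\Theta(\Theta-n)-\tfrac12L_{ab}L_{ab}-2\partial_aK_a .$$
Its first two terms act on each type by a scalar $\alpha$. If the whole operator acts on a module by $\alpha_0\neq\alpha$, a vector $u$ of that type is recovered from vectors of lower weight:
$$u=\frac2{\alpha-\alpha_0}\,\partial_aK_au .$$
This is the recursion which defines the lift in [20]. It shows that $u$ cannot be singular unless it is zero. To avoid accidental coincidences of eigenvalues we use all Casimir operators, that is, the algebra $\mathcal Z$ of $O(n+1,1)$-invariants in $U(\mathfrak c)$.

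**Definition 4.2.** The *label* of $(\lambda,w)$ is the multiset
$$\{|m-w|,\ |\lambda_1+m-1|,\ |\lambda_2+m-2|,\ \dots,\ |\lambda_m|\}.$$
Two types are *resonant* if they have the same label. The label $\{m,m-1,\dots,0\}$ is called *trivial*.

The types with trivial label are the components of $\Lambda^j$ in weight $j$, for $0\leq j\leq n$. Under $\mathfrak{so}(n)$, these are also the components of $\Lambda^k$ in weight $n-k$.

We use two classical theorems (see [22, Ch. 3]).

- *Harish-Chandra.* Every $z\in\mathcal Z$ is congruent modulo $\mathfrak t\,U(\mathfrak c)\,\mathfrak n$ to a central element $\gamma(z)$ of $U(\mathfrak c_0)$. This element acts on each type by a symmetric polynomial in the squares of the entries of the label, and every symmetric polynomial arises.
- *Casselman–Osborne* ([13]). For every $\mathfrak c$-module $N$, the action of $z$ on $H^q(\mathfrak n,N)$ and on $H_q(N)$ coincides with that of $\gamma(z)$.

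In particular, suppose that $N$ is generated by singular vectors with a given label. Then every type of singular vector in a subquotient of $N$ has this label, and so does every type in $H^q(\mathfrak n,N)$ and $H_q(N)$.

### 4.3 Resonant values

Let $N^\vee$ be the graded dual of a $\mathfrak c$-module $N$, with $N_w^\vee=N_w^*$. We let $\partial_a$ act on it by the transpose of $K_a$, and $K_a$ by the transpose of $\partial_a$. By (1) it is again a $\mathfrak c$-module. This duality commutes with tensor products, and
$$H^q(\mathfrak n,N)_w^*=H_q(N^\vee)_w.\tag{5}$$

Each of $\mathcal W$, $\mathcal F$ and $\Phi_\Delta$ is a $\mathfrak c$-module generated by its part of lowest weight, which is singular and irreducible under $O(n)$. For such a module, an invariant scalar product on the lowest part extends to the usual contravariant form, that is, to a homomorphism $N\to N^\vee$. The lowest part of its kernel consists of singular vectors. Hence this homomorphism is bijective in all weights below that of the next singular vector.

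If $u$ is singular of weight $w$, an induction based on (1) gives
$$K_a\square^ku=2k\,\square^{k-1}\big((w+k-m)\partial_au+\partial_bL_{ab}u\big).\tag{6}$$

**Proposition 4.3.** *The maps $\mathcal W\to\mathcal W^\vee$ and $\mathcal F\to\mathcal F^\vee$ are bijective in weights at most $n-2$.*

*Proof.* Let $N$ be $\mathcal W$ or $\mathcal F$. Its lowest part $N_2$ has Young diagram $(r,r)$, with $r=2$ or $r=1$ respectively. We must exclude singular vectors of weight $2<w\leq n-2$, so we may assume $m\geq3$.

By (4), $N$ lies in $R\otimes S_0^r\mathbb R^n$. Decompose $R$ into powers of $\square$ times harmonic polynomials. The product $S_0^p\mathbb R^n\otimes S^r_0\mathbb R^n$ is the sum of the diagrams $(p+r-2i-j,\,j)$ with $i,j\geq0$ and $i+j\leq\min(p,r)$. So only diagrams with at most two rows occur in $N$, and $(r,r)$ occurs at most once in each weight.

A singular vector of diagram $(l,j)$ and weight $w$ is resonant with $N_2$, which means
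$$\{|m-w|,\ l+m-1,\ j+m-2\}=\{m-2,\ r+m-1,\ r+m-2\}.$$
Since $|m-w|\leq m-2$, this forces $w=n-2$ and $(l,j)=(r,r)$. The only candidate is therefore $\square^{m-2}N_2$.

If this space were singular, (6) and the absence of torsion would give $\partial_bL_{ab}u=0$ for all $u\in N_2$. Contract this identity with the highest weight vector $e_1+\mathrm i e_2$ of $\mathbb C^n$, and take for $u$ a highest weight vector. For $b\geq3$, the element $L_{1b}+\mathrm iL_{2b}$ is a sum of positive root vectors and kills $u$. What remains is $\pm r(\partial_1+\mathrm i\partial_2)u$, which is not zero. ∎

**Definition 4.4.** The weight $\Delta>0$ is *resonant* if it belongs to $\{1,\dots,m-1\}$. In that case we put $\overline\Phi_\Delta=\Phi_\Delta/\square^{m-\Delta}\Phi_\Delta$. We set
$$\kappa=\sum_{\Delta=1}^{m-1}\dim(\Lambda^2E_\Delta^*)^G .$$

**Proposition 4.5.** *If $\Delta$ is not resonant, $\Phi_\Delta^\vee$ is a free $R$-module. If $\Delta$ is resonant, it is the direct sum, over $R$, of $\overline\Phi_\Delta$ and a free module.*

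*Proof.* The diagrams in $\Phi_\Delta=R\varphi$ have at most one row. A singular vector of diagram $(l)$ and weight $w>\Delta$ in a quotient of $\Phi_\Delta$ satisfies
$$\{|m-w|,\ l+m-1\}=\{|m-\Delta|,\ m-1\}.$$
If $l\geq1$, then $|m-\Delta|\geq m$ and $|m-w|=m-1$. The first condition gives $w>\Delta\geq n$, contradicting the second. So $l=0$ and $w=n-\Delta$. As $w-\Delta$ is then a positive even integer, $\Delta$ is resonant.

For non-resonant $\Delta$ we conclude that $\Phi_\Delta^\vee\cong\Phi_\Delta$. For resonant $\Delta$, (6) shows that $\square^{m-\Delta}\varphi$ is singular. It generates a copy of $\Phi_{n-\Delta}$. By what precedes, this copy and the quotient $\overline\Phi_\Delta$ are isomorphic to their duals. We obtain an exact sequence
$$0\to\overline\Phi_\Delta\to\Phi_\Delta^\vee\to\Phi_{n-\Delta}\to0,$$
which splits over $R$ because its last term is free. ∎

## 5. Classification of the anomalies

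### 5.1 Lift of currents

Every $z\in\mathcal Z$ is the image of an $O(n+1,1)$-invariant element of the tensor algebra of $\mathfrak c$. Replacing each factor $X$ by $\omega^{-1}(X)$, we obtain an operator $z^\omega$ on $\mathcal B$. For the quadratic Casimir element this is the definition of [20]. By (2), $z^\omega$ commutes with the $K_a$ and preserves the weight. It commutes with $H$, preserves the filtration, and induces $z$ on $\mathrm{Sym}(\mathcal V)$.

**Proposition 5.1.** *Every class in $H^1(\Omega_0^\bullet,s)$ is represented by $\sigma_aJ_a$, where $J\in\Omega_1^0$ is a pointwise invariant.*

*Proof.* Finitely many labels occur in $\mathcal B$ in weights at most $n$. Choose $z$ so that $\gamma(z)$ vanishes on the trivial label and on none of the others. Write $\mathcal B=\mathcal B^0\oplus\mathcal B^1$, where in each weight $z^\omega$ is nilpotent on $\mathcal B^0$ and invertible on $\mathcal B^1$. Both summands are stable under $\mathfrak n$ and $H$. Their graded spaces form the corresponding decomposition of $\mathrm{Sym}(\mathcal V)$ under $z$.

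The element $z$ acts invertibly on $H^1(\mathfrak n,\mathrm{gr}\,\mathcal B^1)$. By the theorem of Casselman and Osborne, it acts by zero on the scalars of weight $n$ in this space. So there are none, and the same holds for $\mathcal B^1$. By Lemma 3.3, our class is represented by $\sigma_aJ_a$ with $J_a\in\mathcal B^0_{n-1}$.

The cocycle condition says that $K_aJ_b$ is symmetric. To prove that it vanishes, it suffices to show that $(\mathrm{gr}\,\mathcal B^0)^G$ contains neither $\mathbb R$ nor $S_0^2\mathbb R^n$ in weight $n-2$.

Consider a simple subquotient of this $\mathfrak c$-module which meets the weight $n-2$. Its lowest type has trivial label, so it lies in $\Lambda^j$ and has weight $j\leq n-2$. We go through the values of $j$.

- The value $j=0$ gives the constants, which do not meet the weight $n-2$.
- The value $j=1$ is impossible, as $\mathrm{Sym}(\mathcal V)$ has no vector of weight $1$.
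- The value $j=2$ is impossible. The only two-forms of weight $2$ are the components of $F$, and none is $G$-invariant.
- If $3\leq j\leq n-3$, the subquotient is a quotient of $R\otimes\Lambda^j$. This contains neither $\mathbb R$ nor $S_0^2\mathbb R^n$, because $R$ and $R\otimes S_0^2\mathbb R^n$ contain only diagrams with at most two rows, and hence no component of $\Lambda^j$.
- If $j=n-2$, the part of weight $n-2$ lies in $\Lambda^{n-2}\cong\Lambda^2$.

Hence $K_aJ_b=0$. ∎

### 5.2 Descent of anomalies

We first study the divergence. For the metric alone and $q=0$, the next lemma is due to P. Gilkey ([17]).

**Lemma 5.2.** *The sequence $\Omega_{k+1}^q\to\Omega_k^q\to\Omega_{k-1}^q$ is exact for $k\geq1$.*

*Proof.* The graded complex is the $H$-invariant part of weight $n$ of the Koszul complex of $\mathrm{Sym}(\mathcal L)\otimes\Lambda^q\mathcal J$. Symmetric and exterior powers are direct summands of tensor powers. A tensor product with a factor $\Phi_\Delta$ is free. For the other products, Lemma 4.1 gives
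$$H_k(\mathcal R^{\otimes a}\otimes\mathcal F^{\otimes b}\otimes\mathcal J^{\otimes q})\cong H_j\big((\mathfrak e^*)^{\otimes a}\big),\qquad j=k+2a+2b+q .$$
The weights of $\mathfrak e^*$ are $-1$ and $0$. So weight $n$ can occur only if $j=n$, and then in a subquotient of $\Lambda^n\otimes(\Lambda^2)^{\otimes a}$.

Since $2a<n$, every basis monomial of $(\Lambda^2)^{\otimes a}$ omits some coordinate. The reflection in that coordinate fixes the monomial and acts by $-1$ on $\Lambda^n$. Coordinate reflections act diagonally in this basis, so there is no $O(n)$-invariant. ∎

**Lemma 5.3.** *One has $H^0(\mathrm{Tot})=\mathrm{Gl}$ and $H^1(\mathrm{Tot})=\ker\iota$. Under the second identification, $\sigma_aJ_a$ corresponds to $-\mathrm{div}\,J$.*

*Proof.* By Lemma 5.2, $\mathrm{Tot}$ has the cohomology of the complex $\Omega_0^\bullet/\mathrm{div}\,\Omega_1^\bullet$.

We claim that, for $q\geq1$, an element $b\in\Omega_0^q$ lies in $\mathrm{div}\,\Omega_1^q$ as soon as its integral vanishes on all compactly supported arguments. Call the first argument $\tau$. Moving all derivatives but one off $\tau$, we write
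$$b(\tau,\cdot)=(\nabla_a\tau)\,J_a(\cdot)+\mathrm{div}\,V(\tau,\cdot),$$
where $J\in\Omega_1^{q-1}$ and $V$ kills constants in each argument. The hypothesis gives $\mathrm{div}\,J=0$. By Lemma 5.2, $J_a=\nabla_bY_{ba}$ with $Y\in\Omega_2^{q-1}$. The first term is then $\nabla_b(Y_{ba}\nabla_a\tau)$. Alternating over the arguments proves the claim.

By the case $q=1$, the relation $\int b(\sigma)\,dv=\int\sigma I\,dv$ identifies $\Omega_0^1/\mathrm{div}\,\Omega_1^1$ with the space of divergences $I$. It takes $sU$ to $U'$. Moreover,
$$\int(sb)(\sigma,\tau)\,dv=\int(\tau\,\delta_\sigma I-\sigma\,\delta_\tau I)\,dv .$$
By the case $q=2$, the cocycles are therefore the consistent divergences. ∎

The cohomology of $s$ is described by the next proposition. We postpone its proof to Section 5.4.

**Proposition 5.4.** *Let $q\geq\max(k,1)$. Then $H^q(\Omega_k^\bullet,s)=0$, with two exceptions: this space has dimension at most $1$ if $k=q=m$, and has dimension $\kappa$ if $(k,q)=(0,1)$.*

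**Theorem 5.5.** *Every consistent scalar can be written*
$$I=c\,\mathrm{Pf}+Z+U',$$
*where $c$ is a uniquely determined constant, $Z$ and $U$ are natural scalars of weight $n$, and $Z$ is a pointwise invariant. The map $\iota:\mathrm{An}\to\mathrm{Gl}$ is onto, and its kernel has dimension $\kappa$.*

*In particular, in the absence of scalar fields of resonant weight, a consistent scalar is a gradient if and only if it is a divergence.*

*Proof.* The complex $\Omega_0^\bullet$ is a subcomplex of $\mathrm{Tot}$. Let $\mathrm{Tot}'$ be the quotient. Filtering it by $k$ and using Proposition 5.4, we find that $\dim H^0(\mathrm{Tot}')\leq1$ and that $H^i(\mathrm{Tot}')=0$ for $i\geq1$. It follows that
$$H^i(\mathrm{Tot})=0\qquad(i\geq2),\tag{7}$$
and that the following sequence is exact:
$$H^0(\Omega_0^\bullet)\to\mathrm{Gl}\to H^0(\mathrm{Tot}')\to H^1(\Omega_0^\bullet)\to\ker\iota\to0 .$$

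The first term is the space of scalar pointwise invariants of weight $n$. By Remark 2.3, the class of $\mathrm{Pf}$ is not in its image, so the second map is onto. This has two consequences. First, $\mathrm{Gl}$ is spanned by $\mathrm{Pf}$ and the pointwise invariants. As these are consistent, $\iota$ is onto. Second, $H^1(\Omega_0^\bullet)\to\ker\iota$ is bijective, so $\dim\ker\iota=\kappa$.

Now let $I$ be consistent. After subtracting a multiple of $\mathrm{Pf}$ and a pointwise invariant, we may assume that its class lies in $\ker\iota$. By Proposition 5.1 and Lemma 5.3, it then differs by a gradient from $-\mathrm{div}\,J$, where $sJ=0$. Since $s$ commutes with $\mathrm{div}$, this is a pointwise invariant. The constant $c$ is determined by integration over the round sphere. ∎

### 5.3 Enumeration and consequences

The count uses a Molien–Weyl integral, as do the counts of operators in effective field theory ([21]). By (4), the graded character of $\mathcal V$ at $(x,y)\in O(n)\times G$ is
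$$\begin{aligned}
v(t,x,y)={}&\frac{\operatorname{tr}S^2x-1-t^{-1}\operatorname{tr}x+(t\operatorname{tr}x-1)\operatorname{tr}\mathrm{Ad}\,y+\sum_\Delta t^\Delta\operatorname{tr}_{E_\Delta}y}{\det(1-tx)}\\
&+(t+t^{-1})\operatorname{tr}x+1+\operatorname{tr}\Lambda^2x+\operatorname{tr}\mathrm{Ad}\,y .
\end{aligned}$$

**Theorem 5.6.** *Let $\nu$ be the coefficient of $t^n$ in*
$$\int_{O(n)\times G}\det(1-tx)^2\,\exp\Big(\sum_{r\geq1}\frac{v(t^r,x^r,y^r)}r\Big)\,dx\,dy,$$
*the Haar measure having total mass $1$. Then*
$$\dim\mathrm{An}=\nu+2\kappa,\qquad\dim\mathrm{Gl}=\nu+\kappa .$$

*Proof.* By Lemma 5.3, Theorem 5.5 and (7), the Euler characteristic of $\mathrm{Tot}$ is $\dim\mathrm{Gl}-\kappa$. By Lemma 3.3 it also equals
$$\sum_{k,q}(-1)^{k+q}\dim\big(\Lambda^k\otimes\Lambda^q\otimes\mathrm{Sym}(\mathcal V)_{n-k-q}\big)^H.\tag{8}$$
This is $\nu$, because the exponential is the character of $\mathrm{Sym}(\mathcal V)$. Finally, $\dim\mathrm{An}=\dim\mathrm{Gl}+\kappa$. ∎

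**Example 5.7.** For the metric alone, the contributions of $\mathrm{Sym}^d(\mathcal W)$ to (8) are as follows.

| $n$ | $d=0$ | $d=1$ | $d=2$ | $d=3$ | $d=4$ | $\dim\mathrm{An}$ |
|---|---|---|---|---|---|---|
| 4 | 1 | 0 | 1 | | | 2 |
| 6 | 1 | 0 | 1 | 2 | | 4 |
| 8 | 1 | 0 | 1 | 2 | 7 | 11 |

For instance, when $n=8$, the space $\mathrm{Sym}^3(\mathcal W)$ contains $11$ scalars of weight $8$, $7$ vectors of weight $7$, and $5$ two-tensors of weight $6$, all symmetric. Its contribution is $11-2\cdot7+5=2$. The entry for $d=4$ is the number of quartic scalars in the Weyl tensor ([16]). The totals agree with [3] and [14].

**Example 5.8.** Let $n=4$, let $G$ be trivial and let $E=E_1=\mathbb R^2$. Then $\kappa=1$. The current $\varphi^1\nabla\varphi^2-\varphi^2\nabla\varphi^1$ is a pointwise invariant. Its divergence spans the natural scalars of weight $4$ which are bilinear and skew in $(\varphi^1,\varphi^2)$, so all of these have zero gradient. It is therefore a non-trivial anomaly whose integral is always zero.

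We now turn to determinants, for the metric alone. Branson's $Q$-curvature satisfies $e^{n\sigma}Q_{\hat g}=Q_g+\delta_\sigma Q$ for $\hat g=e^{2\sigma}g$. It is consistent, and its integral over the sphere is not zero ([9, 19]). It may therefore replace $\mathrm{Pf}$ in Theorem 5.5.

Let $D$ be a natural, self-adjoint, elliptic, conformally covariant differential operator on a tensor bundle, such as the conformal Laplacian. On closed manifolds where $D$ is positive, the conformal variation of $\log\det D$ is $\int\sigma I_D\,dv$, for a natural scalar $I_D$ of weight $n$ ([9]). The following is the Polyakov formula sought in [10], with the addition that $c$ and $Z$ can be read off from the integrated anomaly.

**Corollary 5.9.** *Suppose that $D$ is positive on a closed manifold $(M,g)$. Then $I_D\equiv cQ+Z$ modulo divergences, for a constant $c$ and a pointwise invariant $Z$. For every such decomposition there is a natural scalar $U$ such that*
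$$\log\frac{\det D_{\hat g}}{\det D_g}=c\int_M\sigma\big(Q+\tfrac12\delta_\sigma Q\big)dv_g+\int_M\sigma Z\,dv_g+\int_MU_{\hat g}\,dv_{\hat g}-\int_MU_g\,dv_g .$$

*Proof.* For metrics near $g$, the operator $\sigma\mapsto\delta_\sigma I_D$ is a second variation, hence self-adjoint. Self-adjointness is a polynomial identity in the jets of the metric, so $I_D$ is consistent. Theorem 5.5 gives the decomposition, and shows that the consistent divergence $I_D-cQ-Z$ is a gradient $U'$. It remains to integrate along $e^{2t\sigma}g$, $0\leq t\leq1$. ∎

### 5.4 Proof of Proposition 5.4

Fix $q\geq\max(k,1)$. By Lemma 3.3, we start by computing
$$\big(\Lambda^k\otimes H^q(\mathfrak n,\mathrm{Sym}^d\mathcal V)_{n-k}\big)^H .$$
The module $\mathrm{Sym}^d\mathcal V$ is a direct summand of $\mathcal V^{\otimes d}$. In view of (5), we study
$$X(T)=\big(\Lambda^k\otimes H_q(T^\vee)_{n-k}\big)^{O(n)},$$
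where $T$ is a tensor product of $d$ factors taken among $\mathcal W$, $\mathcal F$ and the $\Phi_\Delta$. This space involves $T^\vee$ only in weights at most $n-k-q+1\leq n$. Recall that $\Lambda^k$ in weight $n-k$ has trivial label.

*No scalar factor, $d\leq1$.* If $d=0$, then $H_q(\mathbb R)=\Lambda^q$ has weight $q$. So $X(T)$ vanishes unless $k=q=m$, in which case it has dimension $1$. If $T=\mathcal W$, its label contains $m+1$ and is not trivial, so $X(T)=0$ by the theorem of Casselman and Osborne. The summand $\mathcal F\otimes\mathfrak g^*$ of $\mathcal V$ has no $G$-invariants and contributes nothing.

*No scalar factor, $d\geq2$.* Write $T=\mathcal W^{\otimes a}\otimes\mathcal F^{\otimes(d-a)}$. Every factor starts in weight $2$, so each is involved only in weights at most $n-2$. By Proposition 4.3 we may replace $T^\vee$ by $T$. Lemma 4.1 then gives
$$H_q(T)\cong H_j\big((\mathfrak c^*)^{\otimes a}\big),\qquad j=q+2d .$$
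The finite dimensional module $(\mathfrak c^*)^{\otimes a}$ is completely reducible, and only its $\mathfrak c$-invariant part $C$ has trivial label. The homology of $C$ is $\Lambda^j\otimes C$, in weight $j$. So we may assume $j=n-k$.

Now $C$ consists of $SO(n)$-invariant tensors with at most $2a<j\leq n$ indices in $\mathbb R^n$. Hence $O(n)$ acts trivially on $C$. Moreover, $\Lambda^k\otimes\Lambda^{n-k}$ has an $O(n)$-invariant only if $k=m$. In that case $q=m-2d<k$, which is excluded. Thus $X(T)=0$.

*At least one scalar factor.* If some scalar factor has non-resonant weight, $T^\vee$ is free by Proposition 4.5, and $X(T)=0$. Otherwise, the same proposition allows us to replace each $\Phi_\Delta^\vee$ by $\overline\Phi_\Delta$. Let $\Delta$ be the smallest weight of a scalar factor, and write the product as $\overline\Phi_\Delta\otimes N$. There is a free resolution
$$0\to Re\to R\varphi\to\overline\Phi_\Delta\to0,\qquad e\mapsto\square^{m-\Delta}\varphi,$$
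with $e$ of weight $n-\Delta$. Hence $H_q(\overline\Phi_\Delta\otimes N)=0$ for $q\geq2$. For $q=1$ we have $k\leq1$, and
$$H_1(\overline\Phi_\Delta\otimes N)_{n-k}\cong\ker\big(\square^{m-\Delta}:N_{\Delta-k}\to N_{n-\Delta-k}\big).\tag{9}$$
There are three possibilities for $N$.

- If $N=\mathbb R$, then (9) is non-zero only for $\Delta=k=1$. It is then a scalar and not a vector, so $X(T)=0$.
- If $N$ is a non-empty product of copies of $\mathcal W^\vee$ and $\mathcal F^\vee$, then $N_{\Delta-k}\neq0$ forces $\Delta\geq2$. Both weights in (9) are then at most $n-2$. By Proposition 4.3, $N$ agrees in this range with a torsion free module, so (9) vanishes.
- If $N$ has a scalar factor, the choice of $\Delta$ shows that $N_{\Delta-k}=0$ unless $k=0$ and $N=\overline\Phi_\Delta$. In that case (9) is a line.

In the tensor square of the resolution, this line is represented by $e\otimes\varphi-\varphi\otimes e$. The exchange of the two factors acts on it by $-1$. Its contribution to $\mathrm{Sym}^2(\Phi_\Delta\otimes E_\Delta^*)$ is therefore $(\Lambda^2E_\Delta^*)^G$. Summing over the resonant weights gives a space of dimension $\kappa$, for $(k,q)=(0,1)$.

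This proves the proposition for $\mathrm{gr}\,\mathcal B$, and gives the corresponding upper bounds for $\mathcal B$. It remains to see that the $\kappa$ classes survive in the spectral sequence of the filtration.

The complex is graded by the polynomial degree in $\varphi$, and its part of degree $2$ lies in $\mathfrak m^2$. Our classes have degree $2$ in $\varphi$ and lie in $\mathrm{Sym}^2(\mathcal V)$, the first step of that part. So no differential reaches them. No differential leaves them either, since the graded cohomology vanishes for $(k,q)=(0,2)$. ∎
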